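\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\hgt}[1]{\langle#1\rangle}
\newenvironment{psmatrix}{\left(\begin{smallmatrix}}{\end{smallmatrix}\right)}

\begin{document}

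\title[Natural boundaries for spherical Eisenstein series]{Natural boundaries for the Eisenstein series of a family of smooth spherical varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sakellaridis conjectured that the Eisenstein series of an affine spherical variety is everywhere meromorphic. We disprove this for the space of $m\times n$ matrices with its usual Schwartz space whenever $m\ge n\ge 3$. The obstruction comes from the zeros of the $L$-functions of all unramified cusp forms on $\GL_{n-1}$. We determine the ranks for which every smoothly weighted zeta function of integral matrices of that rank continues to the plane. In rank two we locate the natural boundary exactly under the generalized Riemann hypothesis.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be an affine spherical variety over a number field, with open orbit $X^+$. Summing a Schwartz function over the rational points of $X^+$ gives a theta series. Its Mellin transform along the automorphisms of $X$ is called the $X$-Eisenstein series. The main conjecture of Sakellaridis in \cite[\S 1.3, Conjecture 3.2.2]{Sak} asserts that this series has meromorphic continuation everywhere. A weak form of the conjecture asks only for the continuation of its pairings with cusp forms. Both are modeled on the Rankin--Selberg method, on the theory of Godement and Jacquet \cite{GJ}, and on the proposals of Braverman and Kazhdan \cite{BK}.

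We show that the main conjecture is false for the Godement--Jacquet monoid $M_n$ as soon as $n\ge 3$. For singular $X$ the correct Schwartz space is itself conjectural. Our varieties are vector spaces, so the failure cannot be attributed to this choice. Moreover, the weak conjecture is true for $M_n$ by \cite{GJ}.

\subsection{The setting and the results}

Fix integers $m\ge n\ge 1$. Let $X=M_{m,n}$ over $\QQ$, with $G=\GL_m\times\GL_n$ acting by $x\cdot g=g_1^{-1}xg_2$. This is a smooth affine spherical variety whose $G$-automorphisms are the scalars. The orbits are the loci $X_r$ of matrices of rank $r$, and $X^+=X_n$. For $1\le r\le n$ and $\Phi\in\mathcal{S}(X(\A))$ let
\begin{equation}\label{eq:E}
E_r(\Phi,s,g):=\int_{\QQ^\times\backslash\A^\times}\sum_{\gamma\in X_r(\QQ)}\Phi(z\gamma\cdot g)|z|^s\,d^\times z .
\end{equation}
This converges absolutely for $\re s>mn$. The function $E_n$ is the $X$-Eisenstein series attached to the characters $|\cdot|^s$.

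\begin{thm}\label{thm:main}
Let $m\ge n\ge 3$. There is a $\Phi_\infty\in C_c^\infty(X(\RR))$ such that, for $\Phi=\Phi_\infty\otimes\mathbf{1}_{X(\widehat\ZZ)}$, the function $s\mapsto E_n(\Phi,s,1)$ has no meromorphic continuation to $\CC$.
\end{thm}

Thus the conjecture fails even if one asks for no uniformity in $\Phi$ or $g$.

To state more precise results, let $\norm{x}^2=\tr(x^tx)$ and let $S$ be the unit sphere in $X(\RR)$. For $f\in C^\infty(S)$ and $g\in G(\RR)$ put
\[
D_r(s,f):=\sum_{\substack{\gamma\in X(\ZZ)\\ \rk\gamma=r}}\frac{f(\gamma/\norm{\gamma})}{\norm{\gamma}^{s}},
\qquad
Z_r(s,g):=\sum_{\substack{\gamma\in X(\ZZ)\\ \rk\gamma=r}}\frac{1}{\norm{\gamma\cdot g}^{s}} .
\]
Write $D_{\le r}=D_1+\dots+D_r$ and $Z_{\le r}=Z_1+\dots+Z_r$. By a \textbf{region} we mean a connected open subset of $\CC$ containing the half-plane $\mathcal H:=\{\re s>mn\}$.

\begin{thm}\label{thm:weights}
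Let $1\le r\le n$ and put $r_0=\min(r,n-1)$.
\begin{enumerate}
\item If $r_0\le 1$, then $D_r(s,f)$ is meromorphic on $\CC$ for every $f$.
\item If $r_0\ge 2$, then for all $f$ outside a meagre subset of $C^\infty(S)$ the series $D_r(s,f)$ has no meromorphic continuation to any region meeting the line $\re s=r_0^2/2$. For $2\le r<n$ the same is true of $D_{\le r}(s,f)$.
\end{enumerate}
\end{thm}

Up to a gamma factor, $Z_r$ is the series \eqref{eq:E} for the standard Gaussian. This test function is already a counterexample if continuation is understood as it is for ordinary Eisenstein series, namely with moderate growth in $g$ (Definition \ref{defn:mod}).

\begin{thm}\label{thm:gauss}
If $r_0\ge 2$, then $Z_r$ has no continuation of moderate growth to any region meeting the line $\re s=r_0^2/2$. For $2\le r<n$ the same is true of $Z_{\le r}$.
\end{thm}

These three theorems are unconditional. In rank two we also prove a result in the opposite direction.

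\begin{thm}\label{thm:two}
Let $m\ge n\ge 3$.
\begin{enumerate}
\item The series $Z_2$ has a continuation of moderate growth to $\re s>3$.
\item Assume the Riemann hypothesis for $\zeta$ and for all even Hecke--Maass cusp forms of level one. Then $Z_2$ has a continuation of moderate growth to $\re s>2$ with no pole in $2<\re s<3$.
\item Conversely, the conclusion of (2) implies the Riemann hypothesis for all of these cusp forms.
\end{enumerate}
\end{thm}

The series $Z_1$ and $Z_{\le n}$ continue to $\CC$ (Lemmas \ref{lem:transfer} and \ref{lem:epstein}). Hence under the hypothesis of (2), the line $\re s=2$ is exactly the natural boundary of the Gaussian Eisenstein series of $M_3$, regarded as a family of moderate growth.

The asymptotic number of integral matrices of given rank in a large ball was found by Katznelson \cite{K1,K2}; see \cite{KO} for recent work on other lattices of matrices. For $r<n$ his results show that $Z_r$ has abscissa of convergence $mr$. Natural boundaries are known for certain height zeta functions \cite{BSD,BEL}, where they come from the local factors of an Euler product. The mechanism here is different, since every Euler product that we meet is meromorphic on $\CC$.

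The proof uses known facts about automorphic $L$-functions to study sums in whose definition no automorphic form appears. Let $2\le r<n$. For each unramified cuspidal representation $\pi$ of $\GL_r$ we construct a functional that sends the Gaussian series $E_r$ to
\[
\frac{\Lambda(w-m+r,\pi)\,\Lambda(w-n+r,\pi)}{\Lambda(w,\pi)},\qquad w=\frac sr-\frac{r-1}{2}.
\]
Such denominators are familiar from the constant terms of Eisenstein series \cite{Lan}. The point is that the single series $E_r$ has poles at the zeros of $\Lambda(w,\pi)$ for all $\pi$ at once, and these zeros accumulate. Poisson summation on $X$ then transfers the singularities from the boundary orbits to the open orbit.

We do not decide whether the unweighted series $Z_r(s,g)$ continues for one prescribed value of $g$. For $r_0\ge 3$ we do not claim that the line $\re s=r_0^2/2$ is the first obstruction.

\subsection{Outline}
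Notation and the cases in which continuation holds are treated in \S\ref{sec:prelim}. The displayed quotient is computed locally in \S\ref{sec:local} and globally in \S\ref{sec:unfold}. In \S\ref{sec:zeros} we show that the zeros accumulate. Theorems \ref{thm:main}--\ref{thm:gauss} are deduced in \S\ref{sec:boundary}, along with a consequence for counting singular matrices. Theorem \ref{thm:two} is proved in \S\ref{sec:two}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions}
Put $\Gamma_\RR(s)=\pi^{-s/2}\Gamma(s/2)$. For an invertible real matrix $Y$ let $\hgt{Y}=\max(\norm{Y},\norm{Y^{-1}})$, and for $g\in G(\RR)$ let $\hgt g=\max(\hgt{g_1},\hgt{g_2})$. The letter $N$ denotes an exponent that may change from line to line.

We use Lebesgue measure on $\RR$ and give $\ZZ_p$ volume one. On $\QQ^\times\backslash\A^\times=\RR_{>0}\times\widehat\ZZ^\times$ we use $dt/t$ times the probability measure. Write $[H]=H(\QQ)\backslash H(\A)$ and $[\GL_r]^1=\GL_r(\QQ)\backslash\GL_r(\A)^1$.

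For matrices of any size, let $\Phi^0_\infty(x)=e^{-\pi\norm{x}^2}$, let $\Phi_p^0$ be the characteristic function of the $p$-integral matrices, and let $\Phi^0=\prod_v\Phi_v^0$. Then
\begin{equation}\label{eq:EZ}
E_r(\Phi^0,s,g)=\tfrac12\Gamma_\RR(s)Z_r(s,g)\qquad(g\in G(\RR)).
\end{equation}
For $\eta\in C_c^\infty(\RR_{>0})$ put $\widetilde\eta(s)=\int_0^\infty\eta(t)t^s\,dt/t$ and $\Phi_{\eta,f}(x)=\eta(\norm x)f(x/\norm x)$. Then $\Phi_{\eta,f}\in C_c^\infty(X(\RR))$ and
\begin{equation}\label{eq:ED}
E_r(\Phi_{\eta,f}\otimes\mathbf 1_{X(\widehat\ZZ)},s,1)=\widetilde\eta(s)D_r(s,f).
\end{equation}

\subsection{Cusp forms and $L$-functions}
For $r\ge2$ let $\mathcal A_r$ be the set of cuspidal automorphic representations of $\GL_r(\A)$ with trivial central character and a nonzero vector fixed by $\mathrm O(r)\GL_r(\widehat\ZZ)$. For $\pi\in\mathcal A_r$ write
\[
\Lambda(w,\pi)=L(w,\pi_\infty)L(w,\pi)=\prod_{j=1}^r\Gamma_\RR(w+\mu_j)\prod_p\prod_{j=1}^r(1-\alpha_{p,j}p^{-w})^{-1},
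\]
and let $C(\pi)=\prod_j(2+|\mu_j|)$. We use the following facts.
\begin{enumerate}
\item[(L1)] The set $\mathcal A_r$ is infinite, and $C(\pi)$ is unbounded on it. This is due to Selberg for $r=2$. For $r\ge3$ see \cite{Mul} and \cite[Theorem 1.1]{MT}.
\item[(L2)] The function $\Lambda(w,\pi)$ is entire and bounded in vertical strips, and $|\Lambda(w,\pi)|=|\Lambda(1-\overline w,\pi)|$ \cite{GJ}.
\item[(L3)] One has $|\re\mu_j|<\frac12$ and $|\alpha_{p,j}|<p^{1/2}$ (see \cite[\S 2 and Appendix]{RS}).
\item[(L4)] All zeros of $\Lambda(w,\pi)$ lie in $0<\re w<1$ \cite{JS}.
\end{enumerate}

\subsection{Meromorphic families}

\begin{defn}\label{defn:mod}
A family $F(\cdot,g)$ of meromorphic functions on an open subset of $\CC^d$ has \textbf{moderate growth} if the following holds near every point. There is a holomorphic function $p\not\equiv0$, independent of $g$, such that $p(s)F(s,g)$ is holomorphic in $s$, continuous in $(s,g)$, and $O(\hgt g^N)$ for some $N$.
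\end{defn}

Let $D$ be one of the series $D_r$, $D_{\le r}$, and let $Z$ be the corresponding series $Z_r$, $Z_{\le r}$. We say that $D$ continues to a region $\Omega$ \textbf{as a distribution} if every $D(\cdot,f)$ continues meromorphically to $\Omega$ and the following holds near every point. There are a holomorphic $p\not\equiv0$ and an integer $k$, both independent of $f$, such that $p(s)D(s,f)$ is holomorphic and $O(\norm f_{C^k})$. In this case $p(s)D(s,f_s)$ is holomorphic whenever $s\mapsto f_s\in C^\infty(S)$ is holomorphic.

\begin{lem}\label{lem:transfer}
If $D$ continues to $\Omega$ as a distribution, then $Z$ has a continuation of moderate growth to $\Omega$.
\end{lem}

\begin{proof}
One has $Z(s,g)=D(s,f_{s,g})$ with $f_{s,g}(x)=\norm{x\cdot g}^{-s}$. The map $(s,g)\mapsto f_{s,g}\in C^\infty(S)$ is continuous, and it is entire in $s$. Since $\hgt g^{-2}\le\norm{x\cdot g}\le\hgt g^2$ on $S$, one has $\norm{f_{s,g}}_{C^k}\ll\hgt g^N$ locally uniformly in $s$.
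\end{proof}

The next lemma is classical.

\begin{lem}\label{lem:epstein}
The series $D_{\le n}$ and $D_1$ continue to $\CC$ as distributions.
\end{lem}

\begin{proof}
Let $\Phi=\Phi_{\eta,f}$. Since $\Phi(0)=0$, Poisson summation gives
\[
\widetilde\eta(s)D_{\le n}(s,f)=\frac{\widehat\Phi(0)}{s-mn}+\int_1^\infty\sum_{0\ne\gamma\in X(\ZZ)}\left(\Phi(t\gamma)t^s+\widehat\Phi(t\gamma)t^{mn-s}\right)\frac{dt}t .
\]
The integral is entire, and locally in $s$ it is bounded by a $C^k$-norm of $f$. This proves the claim for $D_{\le n}$.

In particular, for each $d$ the sum $\sum_{0\neq u\in\ZZ^d}\norm u^{-s}\delta_{u/\norm u}$ continues to $\CC$ as a distribution on the sphere in $\RR^d$. An integral matrix of rank one is $uv^t$ with $u\in\ZZ^m$ primitive and $0\ne v\in\ZZ^n$, uniquely up to a common sign. Hence
\[
2\zeta(s)D_1(s,f)=\sum_{u\ne0}\sum_{v\ne0}f\left(\frac{uv^t}{\norm u\norm v}\right)\norm u^{-s}\norm v^{-s}.
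\]
The right side is the tensor product of two such families of distributions, applied to the smooth function $(u,v)\mapsto f(uv^t)$ on a product of spheres.
\end{proof}

\section{The local integrals}\label{sec:local}

In this section and the next we fix $2\le r<n\le m$. Let $F=\QQ_v$, and let $K_d$ be the standard maximal compact subgroup of $\GL_d(F)$. Let $\pi_v$ be an irreducible unitary spherical representation of $\GL_r(F)$ with zonal spherical function $\omega_v$. Thus $|\omega_v|\le1$ and
\begin{equation}\label{eq:sph}
\int_{K_r}\omega_v(akb)\,dk=\omega_v(a)\omega_v(b)
\end{equation}
for the probability measure $dk$. For a function $\phi$ on $\GL_r(F)$ put
\[
\mathcal Z(\phi,w):=\int_{\GL_r(F)}\phi(a)\omega_v(a)|\det a|^{w+(r-1)/2}\,da .
\]
By \cite{GJ}, for $\re w$ large one has
\begin{equation}\label{eq:GJ}
\mathcal Z(\Phi_v^0,w)=L(w,\pi_v).
\end{equation}
Here the Haar measure is normalized independently of $\pi_v$, and $K_r$ has volume one if $v$ is finite. Define
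\[
\Psi_v(a):=\int_{M_{m-r,r}(F)}\int_{M_{r,n-r}(F)}\Phi_v^0\begin{pmatrix}a&ay\\ xa&xay\end{pmatrix}dy\,dx .
\]
The following lemma is a two-sided form of the Gindikin--Karpelevich formula.

\begin{lem}\label{lem:local}
For $\re w$ large the integral $\mathcal Z(\Psi_v,w)$ converges absolutely, and
\[
\mathcal Z(\Psi_v,w)=\frac{L(w-m+r,\pi_v)\,L(w-n+r,\pi_v)}{L(w,\pi_v)} .
\]
\end{lem}

\begin{proof}
By the Iwasawa decomposition we may write $(I_r\ \ y)=b(y)(I_r\ \ 0)k(y)$, with $b(y)\in\GL_r(F)$ measurable in $y$ and $k(y)\in K_n$. For right $K_r$-invariant $\phi$ put $\phi^\flat(a)=\int\phi(ab(y))\,dy$. A change of variables and \eqref{eq:sph} give
\begin{equation}\label{eq:flat}
\mathcal Z(\phi^\flat,w)=\mathcal Z(\phi,w)c(w),\qquad c(w):=\int\frac{\omega_v(b(y)^{-1})}{|\det b(y)|^{w+(r-1)/2}}\,dy .
\end{equation}

The function $\Phi_v^0$ is right $K_n$-invariant, is multiplicative over blocks, and has integral one. Therefore
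\[
(\Phi_v^0)^\flat(a)=\int\Phi_v^0(a\ \ ay)\,dy=\Phi_v^0(a)|\det a|^{r-n}.
\]
By \eqref{eq:GJ} and \eqref{eq:flat} this gives $c(w)=L(w-n+r,\pi_v)/L(w,\pi_v)$. In the same way,
\[
\Psi_v(a)=\iint\Phi_v^0(ab(y))\Phi_v^0(xab(y))\,dx\,dy=\left(\Phi_v^0|\det|^{r-m}\right)^\flat(a).
\]
Hence $\mathcal Z(\Psi_v,w)=L(w-m+r,\pi_v)c(w)$.

For the trivial representation and large real $w$, all integrands above are nonnegative, and the computation shows that all the integrals are finite. Since $|\omega_v|\le1$, this justifies the general case.
\end{proof}

\section{Unfolding the Eisenstein series}\label{sec:unfold}

For $x\in M_{m-r,r}$, $y\in M_{r,n-r}$ and $h_1,h_2\in\GL_r$ let
\[
g(x,y,h_1,h_2):=\left(\begin{pmatrix}h_1^{-1}&0\\x&I_{m-r}\end{pmatrix}^{-1},\begin{pmatrix}h_2&y\\0&I_{n-r}\end{pmatrix}\right)\in G .
\]
Write $\gamma=\begin{psmatrix}A&B\\C&A'\end{psmatrix}$ with $A$ of size $r\times r$. Then
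\begin{equation}\label{eq:block}
\gamma\cdot g(x,y,h_1,h_2)=\begin{pmatrix}h_1^{-1}Ah_2&h_1^{-1}(Ay+B)\\(xA+C)h_2&xAy+xB+Cy+A'\end{pmatrix}.
\end{equation}
Normalize the measure $dh$ on $\GL_r(\A)^1$ so that $\prod_vda_v=dh\,dt/t$ for $a=th$ with $t\in\RR_{>0}$. Let $\pi\in\mathcal A_r$, and let $\varphi\in\pi$ be a spherical vector of norm one in $L^2([\GL_r]^1)$. For a function $F$ on $G(\QQ)\backslash G(\A)/G(\widehat\ZZ)$ put
\[
P_\pi(F):=\int_{([\GL_r]^1)^2}\int_{[M_{m-r,r}]\times[M_{r,n-r}]}F(g(x,y,h_1,h_2))\,\overline{\varphi(h_1)}\varphi(h_2)\,dx\,dy\,dh_1\,dh_2 .
\]
We may choose fundamental domains on which the finite component of $g(x,y,h_1,h_2)$ lies in $G(\widehat\ZZ)$, the real components of $x$ and $y$ are bounded, and those of $h_1$ and $h_2$ lie in a Siegel set. Cusp forms decrease rapidly on Siegel sets. Hence there is a complex measure $\nu_\pi$ on $G(\RR)$ such that
\begin{equation}\label{eq:nu}
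P_\pi(F)=\int_{G(\RR)}F\,d\nu_\pi,\qquad\int_{G(\RR)}\hgt g^N\,d|\nu_\pi|(g)<\infty\quad\text{for all }N.
\end{equation}
In particular $P_\pi(E_j(\Phi^0,s,\cdot))$ converges for $\re s>mn$, even with absolute values inside all sums and integrals.

\begin{lem}\label{lem:vanish}
Let $1\le j\le r$. The $\gamma\in X_j(\QQ)$ with $\det A=0$ contribute zero to $P_\pi(E_j(\Phi^0,s,\cdot))$.
\end{lem}

\begin{proof}
Let $V(\gamma)\subseteq\QQ^r$ be the row space of $\begin{psmatrix}A\\C\end{psmatrix}$, and let $V'(\gamma)\subseteq\QQ^r$ be the column space of $(A\ \ B)$. By \eqref{eq:block}, both are unchanged when $\gamma$ is replaced by $\gamma\cdot g(x,y,1,1)$ with $x,y$ rational.

Suppose that both spaces equal $\QQ^r$. Since $\rk\gamma\le r$, every column of $\gamma$ is then a combination of the first $r$ columns. Hence $\rk A=\rk(A\ \ B)=r$. So $\det A=0$ if and only if one of the two spaces is proper.

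For a proper subspace $V$ let
\[
\theta_V(h_1,h_2):=\int_{[M_{m-r,r}]\times[M_{r,n-r}]}\int_0^\infty\sum_{\substack{\gamma\in X_j(\QQ)\\V(\gamma)=V}}\Phi^0(t\gamma\cdot g(x,y,h_1,h_2))\,t^s\frac{dt}t\,dx\,dy .
\]
Then $\theta_V(h_1,\delta h_2)=\theta_{V\delta}(h_1,h_2)$ for $\delta\in\GL_r(\QQ)$. Let $Q$ be the stabilizer of $V$ in $\GL_r$. The subspaces of dimension $\dim V$ together contribute
\[
\int_{Q(\QQ)\backslash\GL_r(\A)^1}\theta_V(h_1,h_2)\varphi(h_2)\,dh_2
\]
to the integral over $h_2$.

In \eqref{eq:block} the variable $h_2$ occurs only through $Ah_2$ and $Ch_2$. If $V\ne0$, the unipotent radical of the proper parabolic subgroup $Q$ fixes $V$ pointwise, so $\theta_V(h_1,\cdot)$ is left invariant under its adelic points. If $V=0$, then $\theta_V(h_1,\cdot)$ is constant. In both cases the integral vanishes, because $\varphi$ is cuspidal and $r\ge2$.

There remain the $\gamma$ with $V(\gamma)=\QQ^r$ and $V'(\gamma)$ proper. The condition $V(\gamma)=\QQ^r$ is stable under left multiplication by $\GL_m(\QQ)$, and $h_1$ occurs in \eqref{eq:block} only through $h_1^{-1}A$ and $h_1^{-1}B$. So the same argument, with the terms grouped according to $V'(\gamma)$, shows that the integral over $h_1$ vanishes.
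\end{proof}

\begin{prop}\label{prop:unfold}
Let $w=s/r-(r-1)/2$ and $\re s>mn$. Then $P_\pi(E_j(\Phi^0,s,\cdot))=0$ for $j<r$, and
\begin{equation}\label{eq:key}
P_\pi(E_r(\Phi^0,s,\cdot))=\frac{\Lambda(w-m+r,\pi)\,\Lambda(w-n+r,\pi)}{\Lambda(w,\pi)} .
\end{equation}
\end{prop}

\begin{proof}
The first assertion is contained in Lemma \ref{lem:vanish}. For the second we may assume that $\re s$ is large, and by the same lemma we may restrict to $\det A\ne0$. These $\gamma$ are uniquely of the form
\[
\gamma=\begin{pmatrix}I_r\\x_0\end{pmatrix}A\,(I_r\ \ y_0)
\]
with $A\in\GL_r(\QQ)$ and $x_0,y_0$ rational. For such a matrix,
\[
\gamma\cdot g(x,y,h_1,h_2)=\begin{pmatrix}h_1^{-1}\\x+x_0\end{pmatrix}A\,(h_2\ \ y+y_0).
\]
Unfold the sums over $x_0$ and $y_0$, and substitute $(x,y)\mapsto(xh_1^{-1},h_2y)$. The substitution preserves the measure because $|\det h_i|=1$. With $\Psi=\prod_v\Psi_v$, the left side of \eqref{eq:key} becomes
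\begin{align*}
&\int_{([\GL_r]^1)^2}\int_0^\infty\sum_{A\in\GL_r(\QQ)}\Psi(th_1^{-1}Ah_2)\,t^s\frac{dt}t\,\overline{\varphi(h_1)}\varphi(h_2)\,dh_1\,dh_2\\
&\qquad=\int_{\GL_r(\A)}\Psi(a)|\det a|^{s/r}\left(\int_{[\GL_r]^1}\varphi(h_1a)\overline{\varphi(h_1)}\,dh_1\right)da .
\end{align*}
The inner integral is $\prod_v\omega_v(a_v)$. So the expression equals $\prod_v\mathcal Z(\Psi_v,w)$, and Lemma \ref{lem:local} gives \eqref{eq:key}. The factorization is justified by Lemma \ref{lem:local} for the trivial representation, where the Euler product converges for large $w$.
\end{proof}

\section{Zeros of $L$-functions of large conductor}\label{sec:zeros}

The principle that zeros become dense as the conductor grows goes back to Littlewood and to Siegel \cite{Sie}. We need a version that assumes neither the Riemann hypothesis nor the Ramanujan conjecture.

\begin{prop}\label{prop:zeros}
Let $r\ge2$. Let $\cB\subset\CC$ be a bounded connected open set meeting both the half-plane $\re w>2$ and the line $\re w=\frac12$. Then the number of zeros of $\Lambda(w,\pi)$ in $\cB$, counted with multiplicity, is unbounded as $\pi$ ranges over $\mathcal A_r$.
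\end{prop}

\begin{proof}
Suppose that this number is always at most $k$. By (L1), choose $\pi_i\in\mathcal A_r$ with $C_i:=C(\pi_i)\to\infty$. Consider the subharmonic functions
\[
u_i(w):=\frac1{\log C_i}\log\left|\frac{\Lambda(w,\pi_i)}{L(2,\pi_{i,\infty})}\right| .
\]
By (L2) they satisfy $u_i(w)=u_i(1-\overline w)$.

Let $\sigma$ lie in a compact subset of $[2,\infty)$, let $\tau\in\RR$, and let $|\re\mu|\le\frac12$. Stirling's formula gives
\[
|\Gamma_\RR(\sigma+i\tau+\mu)|\asymp(1+|\tau+\operatorname{Im}\mu|)^{(\sigma+\re\mu-1)/2}e^{-\pi|\tau+\operatorname{Im}\mu|/4}.
\]
By (L3), $\zeta(3/2)^{-r}\le|L(\sigma+i\tau,\pi_i)|\le\zeta(3/2)^r$. Hence
\begin{equation}\label{eq:stirling}
\left|\frac{\Lambda(\sigma+i\tau,\pi_i)}{L(2,\pi_{i,\infty})}\right|\ll C_i^{(\sigma-2)/2}e^{r|\tau|},
\end{equation}
and the two sides have the same order of magnitude when $\tau$ is bounded. Therefore, locally uniformly,
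\begin{equation}\label{eq:limits}
u_i(w)\longrightarrow\begin{cases}\frac12(\re w-2)&\text{if }\re w>2,\\ \frac12(-1-\re w)&\text{if }\re w<-1.\end{cases}
\end{equation}

For $R\ge2$, apply the maximum principle to $e^{w^2}\Lambda(w,\pi_i)$ on the strip $1-R\le\re w\le R$. By (L2) and \eqref{eq:stirling}, it is $O_R(C_i^{R/2}|L(2,\pi_{i,\infty})|)$ there. Thus the $u_i$ are locally uniformly bounded above on $\CC$.

Such a sequence of subharmonic functions either tends to $-\infty$ locally uniformly or has a subsequence converging in $L^1_{\mathrm{loc}}$ \cite[Theorem 4.1.9]{Hor}. The first alternative is excluded by \eqref{eq:limits}. Let $u$ be the limit of a subsequence.

Let $\cB'$ be the union of $\cB$ and its image under $w\mapsto1-\overline w$. It is connected because $\cB$ meets the critical line. The Laplacian of $u_i$ is a positive measure whose mass on $\cB'$ is at most $4\pi k/\log C_i$. By Weyl's lemma, $u$ agrees almost everywhere on $\cB'$ with a harmonic function. By \eqref{eq:limits} this function equals $\frac12(\re w-2)$ on one nonempty open subset of $\cB'$ and $\frac12(-1-\re w)$ on another. This is impossible, since harmonic functions are real analytic.
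\end{proof}

\section{The natural boundary}\label{sec:boundary}

\subsection{The Gaussian}

\begin{proof}[Proof of Theorem \ref{thm:gauss}]
By Lemmas \ref{lem:transfer} and \ref{lem:epstein}, $Z_{\le n}$ has a continuation of moderate growth to $\CC$. Since $Z_n=Z_{\le n}-Z_{\le n-1}$, it suffices to treat $Z=Z_r$ and $Z=Z_{\le r}$ for $2\le r<n$.

Suppose that $Z$ has a continuation of moderate growth to a region $\Omega$ meeting $\re s=r^2/2$. Then so does $F(s,g):=\frac12\Gamma_\RR(s)Z(s,g)$. By \eqref{eq:nu}, the function
\[
F_\pi(s):=\int_{G(\RR)}F(s,g)\,d\nu_\pi(g)
\]
is meromorphic on $\Omega$. Locally it becomes holomorphic after multiplication by the function $p$ of Definition \ref{defn:mod}, which does not depend on $\pi$.

Choose a connected open set $\cB$, relatively compact in $\Omega$, that meets both $\mathcal H$ and the line $\re s=r^2/2$. The number of poles of $F_\pi$ in $\cB$, counted with multiplicity, is then bounded independently of $\pi\in\mathcal A_r$.

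By \eqref{eq:EZ}, Proposition \ref{prop:unfold} and the identity principle, $F_\pi$ equals the right side of \eqref{eq:key} on $\Omega$. Since $m-r\ge n-r\ge1$, (L4) shows that the numerator does not vanish at any zero of the denominator. So the number of zeros of $\Lambda(w,\pi)$ in the image of $\cB$ under $s\mapsto w$ is bounded.

The line $\re s=r^2/2$ corresponds to $\re w=\frac12$. On $\mathcal H$ one has $\re w>(r+1)^2/r-(r-1)/2>2$. This contradicts Proposition \ref{prop:zeros}.
\end{proof}

\subsection{Generic test functions}
We now remove all uniformity assumptions by a category argument.

\begin{lem}\label{lem:baire}
Let $D$ be $D_r$ or $D_{\le r}$, and let $\cB$ be a bounded connected open set meeting $\mathcal H$. Let $W(\cB)$ be the set of $f\in C^\infty(S)$ for which $D(\cdot,f)$ continues meromorphically to some region containing $\overline\cB$. If $W(\cB)$ is not meagre, then $D$ continues to $\mathcal H\cup\cB$ as a distribution.
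\end{lem}

\begin{proof}
Let $W_k$ be the set of $f$ with the following property. There is a monic polynomial $p$ of degree at most $k$, with roots in $\overline\cB$, such that the restriction of $p\,D(\cdot,f)$ to $\mathcal H\cap\cB$ extends to a holomorphic function on $\cB$ bounded by $k$. These polynomials form a compact set, and $D(s,f)$ is continuous in $f$ for $s\in\mathcal H$. So $W_k$ is closed by Montel's theorem. Since $W(\cB)\subseteq\bigcup_kW_k$, some $W_k$ has an interior point.

Every $f$ is then a scalar multiple of a difference of two elements of $W_k$. Hence every $D(\cdot,f)$ continues meromorphically to $\mathcal H\cup\cB$ with at most $2k$ poles, counted with multiplicity. Choose $f_0$ for which this number is maximal, and let $p_0$ be the monic polynomial whose divisor is the polar divisor of $D(\cdot,f_0)$.

Let $f$ be arbitrary. For all but finitely many $c\in\CC$, the polar divisor attached to $f_0+cf$ is the maximum of those attached to $f_0$ and $f$. By the choice of $f_0$, it follows that $p_0D(\cdot,f)$ is holomorphic.

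We have obtained a linear map $f\mapsto p_0D(\cdot,f)$ from $C^\infty(S)$ to the Fr\'echet space of holomorphic functions on $\mathcal H\cup\cB$. Its graph is closed, by continuity on $\mathcal H$ and the identity principle. It is therefore continuous, which is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:weights}]
If $r_0\le1$, then either $r=1$, or $r=n=2$ and $D_2=D_{\le2}-D_1$. So (1) follows from Lemma \ref{lem:epstein}.

For (2), let $\cB$ range over the connected finite unions of open discs with rational centers and radii that meet both $\mathcal H$ and the line $\re s=r_0^2/2$. There are countably many such sets. Each $W(\cB)$ is meagre, by Lemma \ref{lem:baire}, Lemma \ref{lem:transfer} and Theorem \ref{thm:gauss}. Every region meeting the line contains the closure of some such $\cB$. Hence (2) holds for every $f$ outside $\bigcup_\cB W(\cB)$.
\end{proof}

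\begin{proof}[Proof of Theorem \ref{thm:main}]
By Baire's theorem there is an $f$ as in Theorem \ref{thm:weights}(2) with $r=n$. Take $\Phi_\infty=\Phi_{\eta,f}$ for any nonzero $\eta$. Since $\widetilde\eta$ is entire and not identically zero, the theorem follows from \eqref{eq:ED}.
\end{proof}

\begin{cor}
Let $n\ge3$. There is a $\Phi\in C_c^\infty(M_n(\RR))$ such that
\[
\mathcal N(T):=\sum_{\substack{\gamma\in M_n(\ZZ)\\ \det\gamma=0}}\Phi(\gamma/T)
\]
is not a finite linear combination of terms $T^a(\log T)^k$, with $a\in\CC$ and $k\in\ZZ_{\ge0}$, up to an error $O(T^\theta)$ for any $\theta<(n-1)^2/2$.
\end{cor}

\begin{proof}
Take $\Phi=\Phi_{\eta,f}$, with $\eta\neq0$ and with $f$ as in Theorem \ref{thm:weights}(2) for $D_{\le n-1}$. Then $\mathcal N(T)$ vanishes for small $T$, and $\int_0^\infty\mathcal N(T)T^{-s}\,dT/T=\widetilde\eta(s)D_{\le n-1}(s,f)$. An expansion of the stated kind would continue this function meromorphically to $\re s>\theta$.
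\end{proof}

\section{Matrices of rank two}\label{sec:two}

Assume $m\ge n\ge3$. In this section $s=2w+1$ and $u=s/4$. Let $\cP_k$ be the cone of positive definite $k\times k$ matrices, and write $Y[A]=A^tYA$.

\subsection{Spectral notation}
We identify $\cP_2/\RR_{>0}$ with the upper half-plane $\mathbb H$, and regard functions $\phi$ on $\GL_2(\ZZ)\backslash\mathbb H$ as functions on $\cP_2$. They satisfy $\phi(Q^{-1})=\phi(Q)$. We refer to \cite{Iwa} for the following facts.

The discrete spectrum has an orthonormal basis $(\phi_j)_{j\ge0}$ of real Hecke eigenfunctions with Laplace eigenvalues $\frac14+t_j^2$. The function $\phi_0$ is constant, with $t_0=i/2$. The others are the even cusp forms. They correspond to $\mathcal A_2$, their parameters $t_j$ are real, and $O(T^2)$ of these parameters lie in $[-T,T]$.

The continuous spectrum is given by the Eisenstein series $e_t=E(\cdot,\frac12+it)$. They are meromorphic in $t$ and have polynomial growth in the cusp, locally uniformly in $t$ once the poles are cleared. They are holomorphic for $t$ real and for $|\operatorname{Im}t|>\frac12$. For $\phi=\phi_j$ with $t=t_j$, and for $\phi=e_t$ with $t$ real, one has $\phi(z)\ll(1+|t|)^N\operatorname{Im}z$ on the standard fundamental domain.

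Put $\Gamma(w,t)=\Gamma_\RR(w+it)\Gamma_\RR(w-it)$. For $\phi=e_t$ or $\phi=\phi_0$ put $L(w,\phi)=\zeta(w+it)\zeta(w-it)$. If $\phi$ is any of the functions above and $\re w$ is large, then
\begin{align}
\sum_{\substack{C\in M_2(\ZZ)/\GL_2(\ZZ)\\ \det C\ne0}}\phi(T[C])|\det C|^{-2u}&=L(w,\phi)\phi(T),\label{eq:hecke}\\
\int_{\cP_2}e^{-\pi\tr(TQ)}\phi(Q)(\det Q)^u\,dQ&=\Gamma(w,t)\phi(T)(\det T)^{-u}.\label{eq:gamma}
\end{align}
Here $dQ$ is a suitably normalized invariant measure. These are the classical forms of \eqref{eq:GJ}.

\subsection{The zeta functions of Maass}
For $k\ge3$, $Y\in\cP_k$ and $\re w$ large let
\[
\mathcal M_k(w,\phi,Y):=\sum_{\substack{A\in M_{k,2}(\ZZ)/\GL_2(\ZZ)\\ \rk A=2}}\frac{\phi(Y[A])}{(\det Y[A])^{u}},\qquad q_k(w,t):=\prod_\pm(w\pm it)(k-1-w\pm it).
\]
Series of this kind were continued by Maass with the help of Selberg's invariant differential operators \cite{Maa}. We repeat that argument in order to record its uniformity.

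\begin{lem}\label{lem:maass}
The function $q_k\mathcal M_k$ is entire in $w$ and has moderate growth in $Y$. For $\phi=e_t$ it is a meromorphic family of moderate growth in $(w,t)\in\CC^2$, singular only at the poles of $e_t$. If $w$ lies in a compact set, and $\phi=\phi_j$ or $\phi=e_t$ with $t$ real, then
\[
q_k(w,t)\mathcal M_k(w,\phi,Y)\ll(1+|t|)^N\hgt Y^N .
\]
\end{lem}

\begin{proof}
Let $\theta_Y(Q)=\sum_{A\in M_{k,2}(\ZZ)}e^{-\pi\tr(Y[A]Q)}$ and $(\iota F)(Q)=(\det Q)^{-k/2}F(Q^{-1})$. Poisson summation gives $\theta_Y=(\det Y)^{-1}\iota\theta_{Y^{-1}}$.

Let $\cD$ be the multiple of $\det Q\cdot\det(\partial/\partial Q)$ that multiplies $e^{-\pi\tr(TQ)}$ by $\det(TQ)$, and let $\cD'=\iota\cD\iota$. These operators are $\GL_2(\RR)$-invariant, so they commute. Hence $\theta_Y^*:=\cD'\cD\theta_Y$ satisfies the same functional equation as $\theta_Y$. It involves only matrices $A$ of rank two, and the term indexed by $A$ is $O(e^{-\tr(Y[A]Q)})$.

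If $Q$ is Minkowski reduced, it is comparable to its diagonal part $\mathrm{diag}(d_1,d_2)$. Both columns of $A$ are nonzero, so
\[
\theta_Y^*(Q)\ll\hgt Y^Nd_1^{-N_1}d_2^{-N_2}\qquad\text{for any }N_1,N_2\ge k/2 .
\]
The functional equation gives the bound $\hgt Y^Nd_1^{N_1}d_2^{N_2}$ for any $N_1,N_2\ge0$. Together these show that $\theta_Y^*(Q)\ll\hgt Y^N\hgt Q^{-N'}$ on the reduced domain for every $N'$, with $N$ depending on $N'$. Therefore
\[
\Xi(w,\phi,Y):=\int_{\GL_2(\ZZ)\backslash\cP_2}\theta_Y^*(Q)\phi(Q)(\det Q)^u\,dQ
\]
is entire in $w$ and bounded in vertical strips. It has moderate growth in $Y$, and for $\phi=e_t$ its only singularities in $t$ are those of $e_t$. It satisfies
\[
\Xi(w,\phi,Y)=(\det Y)^{-1}\Xi(k-1-w,\phi,Y^{-1}).
\]

The transpose of $\cD$ is invariant, so it acts on $\phi\cdot\det^u$ by a scalar. By \eqref{eq:gamma} this scalar is $\Gamma(w+2,t)/\Gamma(w,t)=(w+it)(w-it)/4\pi^2$. The scalar for $\cD'$ is obtained by replacing $w$ with $k-1-w$. Unfolding and using \eqref{eq:gamma} again, we find that $\Xi$ is a nonzero constant times $\Gamma(w,t)q_k\mathcal M_k$. This proves the first two assertions.

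On a line $\re w=R$ far to the right, the series gives $q_k\mathcal M_k\ll(1+|w|+|t|)^N\hgt Y^N$. The functional equation and Stirling's formula give a bound of the same form on $\re w=k-1-R$. Between these lines $q_k\mathcal M_k$ grows at most exponentially in $w$. The last assertion follows from the Phragm\'en--Lindel\"of principle.
\end{proof}

\subsection{The spectral expansion}
Let $Y_1=(g_1g_1^t)^{-1}$ and $Y_2=g_2g_2^t$. Define
\begin{align*}
J_j(w)&:=\Gamma(w,t_j)\,\mathcal M_m(w,\phi_j,Y_1)\,\mathcal M_n(w,\phi_j,Y_2)\,L(w,\phi_j)^{-1},\\
J(w,t)&:=\Gamma(w,t)\,\mathcal M_m(w,e_t,Y_1)\,\mathcal M_n(w,e_{-t},Y_2)\,L(w,e_t)^{-1}.
\end{align*}

\begin{lem}\label{lem:expansion}
There are constants $c_1,c_2>0$ such that, for $\re s$ large,
\[
\Gamma_\RR(s)Z_2(s,g)=c_1\sum_{j\ge0}J_j(w)+c_2\int_\RR J(w,t)\,dt .
\]
\end{lem}

\begin{proof}
Let $A\in M_{m,2}(\ZZ)$ and $B\in M_{n,2}(\ZZ)$ run over representatives of the primitive matrices modulo $\GL_2(\ZZ)$. Every $\gamma\in X(\ZZ)$ of rank two is uniquely $ACB^t$ with $C\in M_2(\ZZ)$ nonsingular. Hence
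\[
\Gamma_\RR(s)Z_2(s,g)=\sum_{A,B}\kappa(Y_1[A],Y_2[B]),\qquad\kappa(T_1,T_2):=\Gamma_\RR(s)\sum_C\tr(T_1[C]T_2)^{-s/2}.
\]

Fix $T_1$, and let $T_2$ have determinant one and correspond to a point of height $y$ in the fundamental domain. Then $\tr(T_1[C]T_2)\gg\max(y,\norm C^2/y)\ge\norm C$. So for $\re s>8$ the function $\kappa(T_1,\cdot)$ and its invariant derivatives are bounded on $\GL_2(\ZZ)\backslash\mathbb H$. Its spectral expansion therefore converges pointwise \cite[Theorem 7.3]{Iwa}.

By unfolding, \eqref{eq:gamma} and \eqref{eq:hecke}, its integral against $\phi$ is a constant times
\[
\Gamma(w,t)L(w,\phi)\phi(T_1)(\det T_1)^{-u}.
\]
Insert the resulting expansion in the sum over $A$ and $B$, using the homogeneity of $\kappa$ in $T_2$. Everything converges absolutely, because $\Gamma(w,t)$ decays exponentially in $t$. Finally, \eqref{eq:hecke} shows that the sum of $\phi(Y[A])(\det Y[A])^{-u}$ over primitive $A$ is $\mathcal M_k(w,\phi,Y)/L(w,\phi)$.
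\end{proof}

\begin{prop}\label{prop:theta}
Let $\frac12\le\Theta\le1$. Suppose that $\zeta(w)$ and all $L(w,\phi_j)$ with $j\ge1$ have no zeros in $\re w>\Theta$. Then $Z_2$ has a continuation of moderate growth to $\re w>\Theta$. If $\Theta=\frac12$, it has no pole in $\frac12<\re w<1$.
\end{prop}

\begin{proof}
Let $w$ lie in a compact subset of $\re w>\Theta$. The convexity bound and the Borel--Carath\'eodory inequality give $L(w,\phi_j)^{-1}\ll(1+|t_j|)^N$ for $j\ge1$, and $\zeta(w\pm it)^{-1}\ll(1+|t|)^N$ for real $t$. By Lemma \ref{lem:maass} and Stirling's formula,
\[
J_j(w)\ll e^{-|t_j|}\hgt g^N\quad\text{and}\quad J(w,t)\ll e^{-|t|}\hgt g^N
\]
once $|t_j|$ and $|t|$ are large. Each $J_j$ is a meromorphic family of moderate growth. Hence so is the sum over $j$.

Let $I(w)=\int_\RR J(w,t)\,dt$. Near a point with $\re w>\Theta$ and $t$ real, the only possible singularities of $J$ lie on the lines $w\pm it=a$ with $a\in\{m-1,n-1\}$. So $I$ is holomorphic and of moderate growth away from the lines $\re w=a$. Put
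\[
\rho_a^\pm(w):=2\pi i\Res_{t=\pm i(w-a)}J(w,t).
\]
Since $J$ is a meromorphic family of moderate growth on $\CC^2$, each $\rho_a^\pm$ is one on $\CC$.

Fix $w_0=a+i\tau$. Let $\mathcal C$ be the real line, indented slightly into the upper half-plane around $\pm\tau$. Then $\int_{\mathcal C}J\,dt$ is holomorphic near $w_0$. For $w$ near $w_0$ the residue theorem gives
\[
I(w)=\int_{\mathcal C}J(w,t)\,dt+\begin{cases}\rho_a^+(w)&\text{if }\re w>a,\\ \rho_a^-(w)&\text{if }\re w<a.\end{cases}
\]
It follows that
\[
I(w)+\sum_{\substack{a\in\{m-1,n-1\}\\a>\re w}}\left(\rho_a^+(w)-\rho_a^-(w)\right)
\]
extends across these lines as a meromorphic family of moderate growth on $\re w>\Theta$. With Lemma \ref{lem:expansion}, this proves the first assertion.

Now let $\Theta=\frac12$ and $\frac12<\re w<1$. No factor $q_k(w,t_j)$ vanishes, no $\Gamma(w,t_j)$ has a pole, and $\zeta(w\pm\frac12)\ne0$. So all $J_j$ are holomorphic, as is $I$.

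On the lines $t=\pm i(w-a)$ the two numbers $w+it$ and $w-it$ are $a$ and $2w-a$. Since $a\ge2$, the real part of $2w-a$ is negative and not an integer, and $|\operatorname{Im}t|>1$. Hence no other singularity of $J$ meets these lines in our range of $w$, and the $\rho_a^\pm$ are holomorphic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two}]
Parts (1) and (2) are Proposition \ref{prop:theta} with $\Theta=1$ and $\Theta=\frac12$.

Assume the conclusion of (2). By the maximum principle, the bound $Z_2(s,g)\ll\hgt g^N$ holds locally uniformly on $2<\re s<3$. So by \eqref{eq:nu}, the right side of \eqref{eq:key} with $r=2$ is holomorphic on $\frac12<\re w<1$ for every $\pi\in\mathcal A_2$. Its numerator has no zeros there by (L4). Hence neither does $\Lambda(w,\pi)$, and (L2) and (L4) give (3).
\end{proof}

\end{document}
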